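\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[A short proof of the Browning--Prendiville theorem]{A short proof of the Browning--Prendiville theorem on forms in many variables}
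\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Browning and Prendiville that an integral form of degree $d\geq 3$ satisfies the smooth Hasse principle when its singular locus has codimension at least $(d-\frac12\sqrt d)2^d$. The argument only needs the codimension to exceed $\frac34 d2^d-d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a form $F\in\Z[x_1,\dots,x_n]$ of degree $d\geq 3$, and write $\sigma$ for the dimension of its \emph{singular locus} $\{\vx\in\CC^n:\nabla F(\vx)=\0\}$. If the system
\begin{equation}\label{system}
F(\vx)=0,\qquad \nabla F(\vx)\neq\0
\end{equation}
has a solution in integers, then it has one over $\R$ and over each field $\Q_p$. When the converse holds, $F$ is said to satisfy the \emph{smooth Hasse principle}. Birch \cite{birch} used the circle method to prove this principle for $n-\sigma>(d-1)2^d$.

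The first improvements concerned small degrees. Cubic forms were treated by Heath-Brown \cite{hb10} and Hooley \cite{hooley}, and quartic forms by Browning and Heath-Brown \cite{quartic}, whose bound was later lowered by Marmon and Vishe \cite{mv}. For general $d$, the first advance was the main theorem of Browning and Prendiville \cite[Theorem~1.1]{bp}. Our purpose is to give a simple proof of it.

\begin{theorem}[Browning--Prendiville]\label{thm:bp}
A form $F\in\Z[x_1,\dots,x_n]$ of degree $d\geq3$ satisfies the smooth Hasse principle whenever
$$
n-\sigma\geq\Bigl(d-\tfrac12\sqrt d\Bigr)2^d.
$$
\end{theorem}

The argument gives somewhat more. Let $N(P)$ be the number of integral zeros of $F$ in $[-P,P]^n$.

\begin{theorem}\label{thm:main}
If $F\in\Z[x_1,\dots,x_n]$ is a form of degree $d\geq3$ and
\begin{equation}\label{hypothesis}
n-\sigma>\tfrac34d2^d-d,
\end{equation}
then $P^{d-n}N(P)$ tends to a finite limit as $P\to\infty$. The limit is positive if \eqref{system} is soluble over $\R$ and over every $\Q_p$, and in that case \eqref{system} is soluble over $\Z$.
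\end{theorem}

This contains Theorem \ref{thm:bp}. For $d\geq4$ we have $d-\frac12\sqrt d\geq\frac34d$. For $d=3$ the hypothesis of Theorem \ref{thm:bp} reads $n-\sigma\geq18$, while \eqref{hypothesis} reads $n-\sigma\geq16$.

Better bounds than \eqref{hypothesis} are known, and we do not recover them. For $3\leq d\leq 9$, a second result of Browning and Prendiville \cite[Theorem~1.2]{bp} needs $d$ fewer variables. Diao and Wurzinger refined the method of \cite{bp} in \cite{dw1}, and then showed in \cite{dw2} that $n-\sigma\geq2^{d+1}-3$ suffices. The latter paper gives the shortest earlier route to Theorem \ref{thm:bp} that we know of, and it is the work closest to ours. The two existing approaches run as follows.
\begin{itemize}
\item[---] In \cite{bp}, van der Corput differencing is combined with a Weyl bound in each degree from $3$ to $d$, and with the estimate for cubic sums from \cite{quartic}, which rests on Deligne's theorem \cite{deligne}. Singular loci are followed modulo many primes at once, and the resulting bounds are interpolated over the minor arcs.
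\item[---] In \cite{dw2}, the differencing shifts are dilated so as to reach a sum with prime modulus. This is estimated by hyperplane sections, Poisson summation and Deligne's theorem. A second moment argument over products of primes shows that the reduction is possible for most frequencies, and the Weyl bound in degree $d$ is still needed to complete the minor arc estimate.
\end{itemize}

We also dilate the shifts, but only by powers of two, and we stop at quadratic sums. The new step is Proposition \ref{prop:doubling}, in which we compare the rational approximations to $\alpha,2\alpha,4\alpha,\dots$. It produces a single pointwise bound which handles all of the minor arcs and also makes the singular series and integral converge. As a result we need no Deligne estimate, geometry over finite fields, Poisson summation or information about primes. Nor do we need an exceptional set of frequencies, or the Weyl bound in any degree above two. Beyond calculus and elementary number theory, we quote only B\'ezout's inequality and textbook facts about the dimension of complex varieties.

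The lemmas leading up to this step are proved in full, but their ideas come from earlier work. Lemma \ref{lem:directions} is the characteristic zero version of \cite[Lemma~2.4]{dw2}, and its geometric content is \cite[Lemma~1]{quartic}. Lemma \ref{lem:vdc} is \cite[Lemma~2.2]{dw2} with boxes in place of smooth weights; it descends from the $q$-analogue of van der Corput's method (compare \cite{degrees}). Lemma \ref{lem:quadratic} is a form of the classical quadratic Weyl bound. The device of squaring the range of the shifts at each step is from \cite[Lemma~3.5]{bp}, and we arrange it as an induction in the manner of \cite[Proposition~2.1]{dw2}. Finally, the convergence of the singular series is deduced from a minor arc bound in \cite[Lemma~4.2]{dw2} as well.

\section{Preliminaries}\label{s:prelim}

In this section we fix notation, describe the plan of the proof and establish two counting lemmas. We write $|\vx|=\max_i|x_i|$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. Vectors in sums are integral.

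Let $G$ be a form of degree $k\geq2$ in $n$ variables, where the zero form is allowed. We put
$$
\sigma(G):=\dim\{\vx\in\CC^n:\nabla G(\vx)=\0\},\qquad \rho(G):=n-\sigma(G),
$$
and
$$
G_\vh:=\vh\cdot\nabla G,\qquad
\Ht(G):=\sum_{1\leq i_1,\dots,i_k\leq n}|\partial_{i_1}\cdots\partial_{i_k}G|.
$$
Thus $G_\vh$ is a form of degree $k-1$, and
\begin{equation}\label{height}
\Ht(G_\vh)\leq|\vh|\Ht(G).
\end{equation}
In \S\ref{s:prelim} and \S\ref{s:exp}, implied constants depend only on $n$ and the degrees involved. In \S\ref{s:minor} and \S\ref{s:major} they may depend on $F$.

From now on $F$ is a form satisfying \eqref{hypothesis}, and $P\geq 1$. We abbreviate
$$
\rho:=n-\sigma,\qquad H:=\Ht(F),\qquad D:=2^d-2,\qquad K:=3\cdot2^{d-2}-1.
$$
Then $H\geq1$. Since $dK\geq3K>2D$, the hypothesis \eqref{hypothesis} gives
\begin{equation}\label{numerology}
\rho\geq dK+1\geq 2D+1.
\end{equation}

With $\T=\R/\Z$, orthogonality yields
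$$
N(P)=\int_\T S(\alpha)\dd\alpha,\qquad\text{where}\quad S(\alpha):=\sum_{|\vx|\leq P}e(\alpha F(\vx)).
$$
Let $q^*$ denote the largest odd divisor of $q$. For $R\geq1$ we set $Q=Q(R):=HR^D$ and define the major and minor arcs by
$$
\M(R):=\bigcup_{q\leq Q}\ \bigcup_{\substack{1\leq a\leq q\\(a,q)=1}}
\Bigl\{\alpha\in\T:\Bigl\|\alpha-\frac aq\Bigr\|\leq\frac{2Q}{q^*P^d}\Bigr\},
\qquad \m(R):=\T\setminus\M(R).
$$
We shall show that $S(\alpha)$ is at most about $P^nR^{-\rho}$ on $\m(R)$, for all $R$ up to
$$
R_0:=\bigl(P/(2H)\bigr)^{1/K}.
$$

The idea is as follows. Differencing $d-2$ times, with shifts dilated by powers of two, turns $S(\alpha)$ into quadratic sums with frequency $2^j\alpha$, where $j$ may be chosen freely in a long range. These sums are small unless $2^j\alpha$ is near a fraction with small denominator. If that happens for every $j$, then each fraction must be twice the previous one, so the error of approximation doubles at each step. As the error is still small at the end, it was tiny at the start, and $\alpha$ lies on a major arc.

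The following standard estimate is uniform in the coefficients of the equations.

\begin{lemma}[Trivial point count]\label{lem:count}
Let $Z\subset\CC^n$ be an algebraic set of dimension at most $s$, defined by polynomials of degree at most $k$. For $L\geq1$, it contains $O_{n,k}(L^s)$ integral points with $|\vx|\leq L$.
\end{lemma}

\begin{proof}
B\'ezout's inequality \cite[Example~12.3.1]{fulton} says that the degrees of the irreducible components of an intersection of varieties sum to at most the product of the degrees of those varieties. Since $O_{n,k}(1)$ of the given polynomials suffice to define $Z$, its components have total degree $O_{n,k}(1)$. It is now enough to show that an irreducible variety of dimension $t$ and degree $\Delta$ has at most $\Delta(2L+1)^t$ of the points in question. This is clear for $t=0$. For $t\geq1$ some coordinate is non-constant on the variety. Fixing its value, in at most $2L+1$ ways, leaves components of dimension $t-1$ and total degree at most $\Delta$, and we conclude by induction.
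\end{proof}

Next we show that $\rho(G_\vh)$ is rarely much smaller than $\rho(G)$.

\begin{lemma}[Average over directions]\label{lem:directions}
For any form $G$ of degree $k\geq3$ and any $L\geq1$, we have
$$
L^{-n}\sum_{|\vh|\leq L}L^{-\rho(G_\vh)}\ll L^{-\rho(G)}.
$$
\end{lemma}

\begin{proof}
The set $W=\{(\vh,\vx)\in\CC^{2n}:\nabla G_\vh(\vx)=\0\}$ is a cone, so all of its components contain the origin. On the diagonal $\vh=\vx$, Euler's identity turns its equations into $(k-1)\nabla G(\vx)=\0$. The diagonal has codimension $n$, so the affine dimension theorem \cite[Proposition~I.7.1]{hartshorne} gives $\dim W\leq n+\sigma(G)$.

For $0\leq s\leq n$, let $Z_s=\{\vh\in\CC^n:\sigma(G_\vh)\geq s\}$. Fibre dimension is upper semicontinuous in a projective family \cite[Corollary~11.13]{harris}. Applied to projectivised singular loci, this shows that the forms $G'$ of degree $k-1$ with $\sigma(G')\geq s$ make up a Zariski closed set, which depends only on $n$, $k$ and $s$. Since $Z_s$ is its preimage under the linear map $\vh\mapsto G_\vh$, the set $Z_s$ is defined by polynomials of degree $O_{n,k}(1)$.

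The fibres of $W$ over $Z_s$ have dimension at least $s$, whence $\dim Z_s\leq n+\sigma(G)-s$. Lemma \ref{lem:count} now gives
$$
\sum_{|\vh|\leq L}L^{\sigma(G_\vh)}\ll\sum_{s=0}^nL^sL^{n+\sigma(G)-s}\ll L^{n+\sigma(G)},
$$
and it remains to divide by $L^{2n}$.
\end{proof}

\section{Exponential sum estimates}\label{s:exp}

Terms of lower degree play no part in our estimates, so we build them into the notation. For a real form $f$ of degree $k$, let
$$
T_k(f):=\sup_{\mathcal B,\,g}\ P^{-n}\Bigl|\sum_{\vx\in\mathcal B}e\bigl(f(\vx)+g(\vx)\bigr)\Bigr|.
$$
Here $\mathcal B$ runs over all boxes (products of intervals) in $[-P,P]^n$, and $g$ over all real polynomials of degree less than $k$. In particular $|S(\alpha)|\leq P^nT_d(\alpha F)$.

We begin in degree two. The usual proof appeals to Davenport's shrinking lemma \cite[Lemma~12.6]{dav}, from the geometry of numbers. We obtain what is needed from the fact that an isotropic subspace for a symplectic form on $\R^{2n}$ has dimension at most $n$.

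\begin{lemma}[Quadratic sums]\label{lem:quadratic}
Let $G$ be an integral quadratic form, let $\beta\in\R$ and let $1\leq B\leq P$. Suppose that $\|q\beta\|\geq BP^{-2}$ for all integers $1\leq q\leq\Ht(G)B$. Then
$$
T_2(\beta G)^2\ll B^{-\rho(G)}(\log2B)^n.
$$
\end{lemma}

\begin{proof}
Write $\nabla G(\vx)=A\vx$. The matrix $A$ is integral and symmetric, it has rank $\rho(G)$, and $|A\vh|\leq\Ht(G)|\vh|$. Consider the lattice
$$
\Lambda:=\bigl\{\bigl(\vh/P,\ P(\beta A\vh-\vz)\bigr):\vh,\vz\in\Z^n\bigr\}\subset\R^{2n}.
$$
We claim that every unit cube contains $O(P^nB^{-\rho(G)})$ points of $\Lambda$.

It suffices to bound the set $X$ of points of $\Lambda$ in a cube of side $1/(2n)$. If $(\vu,\vv),(\vu',\vv')\in\Lambda$ come from $(\vh,\vz)$ and $(\vh',\vz')$, then the symmetry of $A$ gives
$$
\vu\cdot\vv'-\vu'\cdot\vv=\vh'\cdot\vz-\vh\cdot\vz'\in\Z.
$$
On pairs of vectors from $X-X$ this symplectic form has modulus at most $1/(2n)$, so it vanishes. Hence $X$ lies in an affine subspace of dimension at most $n$. We may therefore split $X$ into $O((P/B)^n)$ classes of diameter less than $B/P$. The difference of two points in one class comes from a pair $(\vh,\vz)$ with
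$$
|\vh|<B,\qquad|\beta A\vh-\vz|<BP^{-2}\leq1.
$$
The coordinates of $A\vh$ are integers of modulus at most $\Ht(G)B$, so the hypothesis forces $A\vh=\0$, and then $\vz=\0$. By Lemma \ref{lem:count}, each class has $O(B^{n-\rho(G)})$ elements. This proves the claim.

Now square any of the sums defining $T_2(\beta G)$, and write the two variables as $\vx+\vh$ and $\vx$. For fixed $\vh$ we obtain, up to a factor of modulus one, the sum of $e(\beta\vx\cdot A\vh)$ over a box. This is a product of geometric series, so that
$$
T_2(\beta G)^2\ll P^{-n}\sum_{|\vh|\leq2P}\ \prod_{i=1}^n\bigl(1+P\|\beta(A\vh)_i\|\bigr)^{-1}.
$$
Those $\vh$ for which some $P\|\beta(A\vh)_i\|$ exceeds $B^n$ contribute $O(B^{-n})$, which is acceptable. The others give distinct points $(\vu,\vv)\in\Lambda$ with $|\vu|\leq2$ and $|v_i|=P\|\beta(A\vh)_i\|\leq B^n$. Covering this region by unit cubes and using the claim, we find that they contribute
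$$
\ll B^{-\rho(G)}\Bigl(\sum_{0\leq t\leq B^n}\frac1{1+t}\Bigr)^n\ll B^{-\rho(G)}(\log2B)^n,
$$
as required.
\end{proof}

The next lemma lowers the degree by one and multiplies the frequency by an integer of our choice.

\begin{lemma}[Dilated differencing]\label{lem:vdc}
Let $f$ be a real form of degree $k\geq3$. If $L\geq1$ and $\ell$ is a positive integer with $\ell L\leq2P$, then
$$
T_k(f)^2\ll L^{-n}\sum_{|\vh|\leq L}T_{k-1}(\ell f_\vh).
$$
\end{lemma}

\begin{proof}
Given $\mathcal B$ and $g$, let $\chi$ equal $e(f+g)$ on $\mathcal B$ and zero elsewhere. Put $U=\Z^n\cap[0,L]^n$, so that $\#U\geq L^n$ and
$$
\sum_\vx\chi(\vx)=\frac1{\#U}\sum_{|\vx|\leq3P}\ \sum_{\vu\in U}\chi(\vx+\ell\vu).
$$
We apply Cauchy's inequality in $\vx$ and expand the square. Each $\vh$ is a difference of two elements of $U$ in at most $\#U$ ways, so
$$
\Bigl|\sum_\vx\chi(\vx)\Bigr|^2\ll\frac{P^n}{\#U}\sum_{|\vh|\leq L}\Bigl|\sum_\vx\chi(\vx+\ell\vh)\overline{\chi(\vx)}\Bigr|.
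$$
The inner sum runs over the box $\mathcal B\cap(\mathcal B-\ell\vh)$, and its phase is $\ell f_\vh$ plus a polynomial of degree less than $k-1$. Its modulus is therefore at most $P^nT_{k-1}(\ell f_\vh)$.
\end{proof}

Iterating, we see that a sum of any degree is small as soon as one suitable multiple of its frequency is badly approximable. We count $1$ as a power of two.

\begin{proposition}[Reduction to degree two]\label{prop:induction}
Let $G$ be an integral form of degree $k\geq2$ and let $\beta\in\R$. Let $R\geq1$ satisfy $B:=R^{2^{k-1}}\leq P$. Suppose that there is a power of two $m\leq P^{k-2}R^2/B$ such that
\begin{equation}\label{bad}
\|qm\beta\|\geq BP^{-2}\quad\text{for all integers }1\leq q\leq\Ht(G)B^2/R^2.
\end{equation}
Then $T_k(\beta G)\ll R^{-\rho(G)}(\log2R)^n$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=2$ we have $B=R^2$ and $m=1$, and Lemma \ref{lem:quadratic} applies.

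Suppose that $k\geq3$. Put $L=R^2$, so that $B=L^{2^{k-2}}$, and put $M'=P^{k-3}L^2/B$. Then $M'\geq1$, because $B=L^2$ if $k=3$, and $B\leq P$ if $k\geq4$. Write $m=\ell m'$, where $m'$ is the largest power of two not exceeding $\min\{m,M'\}$. Either $\ell=1$, or else $m'>M'/2$ and $\ell<2m/M'\leq2P/L$. In both cases $\ell L\leq2P$.

For $|\vh|\leq L$ we have $\Ht(G_\vh)B^2/L^2\leq\Ht(G)B^2/R^2$, by \eqref{height}. Thus \eqref{bad} allows us to apply the case $k-1$ with $(G_\vh,\ell\beta,L,m')$ in place of $(G,\beta,R,m)$, and with the same $B$. This gives
$$
T_{k-1}(\ell\beta G_\vh)\ll L^{-\rho(G_\vh)}(\log2L)^n.
$$
By Lemmas \ref{lem:vdc} and \ref{lem:directions}, it follows that
$$
T_k(\beta G)^2\ll(\log2L)^nL^{-n}\sum_{|\vh|\leq L}L^{-\rho(G_\vh)}\ll L^{-\rho(G)}(\log2L)^n.
$$
Taking square roots completes the induction.
\end{proof}

We now use the freedom in the choice of $m$ to prove our main estimate.

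\begin{proposition}[Doubling]\label{prop:doubling}
If $1\leq R\leq R_0$ and $\alpha\in\m(R)$, then
$$
S(\alpha)\ll P^nR^{-\rho}(\log2R)^n.
$$
\end{proposition}

\begin{proof}
Regard $\alpha$ as a real number, and put
$$
B=R^{2^{d-1}},\qquad\delta=BP^{-2},\qquad M=P^{d-2}R^2/B.
$$
Then $B\leq R^K\leq P$, so that $M\geq1$. Recalling that $Q=HR^D=HB^2/R^2$, we also have
\begin{equation}\label{parameters}
Q\delta=HR^{2K}P^{-2}\leq\tfrac14,\qquad\delta/M=R^DP^{-d}\leq QP^{-d}.
\end{equation}
Let $2^J$ be the largest power of two not exceeding $M$. Proposition \ref{prop:induction} gives the result unless, for each $0\leq j\leq J$, there are integers $a_j,q_j$ with
$$
1\leq q_j\leq Q,\qquad|q_j2^j\alpha-a_j|<\delta.
$$
Suppose that this is so. After cancelling common factors we may assume that $(a_j,q_j)=1$. For $0\leq j<J$, the integer
$$
a_{j+1}q_j-2a_jq_{j+1}=2q_{j+1}(q_j2^j\alpha-a_j)-q_j(q_{j+1}2^{j+1}\alpha-a_{j+1})
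$$
has modulus at most $3Q\delta<1$. Hence $a_{j+1}/q_{j+1}=2a_j/q_j$. It follows that $a_J/q_J=2^Ja_0/q_0$, and in particular that $q_0^*$ divides $q_J$. By \eqref{parameters},
$$
\Bigl|\alpha-\frac{a_0}{q_0}\Bigr|=\frac{|q_J2^J\alpha-a_J|}{2^Jq_J}\leq\frac{2\delta}{Mq_0^*}\leq\frac{2Q}{q_0^*P^d}.
$$
Thus $\alpha\in\M(R)$, contrary to assumption.
\end{proof}

\section{The minor arc bound}\label{s:minor}

Proposition \ref{prop:doubling} loses a power of $\log 2R$ but no power of $\log P$. This lets us prove a minor arc estimate which is useful even when $R$ is fixed.

\begin{lemma}\label{lem:minor}
For $1\leq R\leq R_0$ we have
$$
\int_{\m(R)}|S(\alpha)|\dd\alpha\ll P^{n-d}R^{-1/2}.
$$
\end{lemma}

\begin{proof}
At most $Q/2^t$ integers $q\leq Q$ have $q/q^*=2^t$, so $\sum_{q\leq Q}q/q^*\ll Q\log2Q$. For any $Y\geq1$ it follows that
\begin{equation}\label{measure}
\meas\M(Y)\leq\frac{4Q(Y)}{P^d}\sum_{q\leq Q(Y)}\frac q{q^*}\ll P^{-d}Y^{2D}\log2Y.
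\end{equation}
Let $Y_i=2^iR$, and choose $t\geq0$ with $R_0/2<Y_t\leq R_0$. Then $\m(R)$ is covered by $\m(Y_t)$ and the sets $\m(Y_i)\cap\M(Y_{i+1})$ with $0\leq i<t$. The first of these has measure at most $1$, and $1\ll P^{-d}Y_t^{dK}$ by the definition of $R_0$. Proposition \ref{prop:doubling} and \eqref{measure} therefore give
$$
P^{d-n}\int_{\m(R)}|S(\alpha)|\dd\alpha\ll Y_t^{dK-\rho}(\log2Y_t)^n+\sum_{0\leq i<t}Y_i^{2D-\rho}(\log2Y_i)^{n+1}.
$$
By \eqref{numerology}, both $dK-\rho$ and $2D-\rho$ are at most $-1$. The right side is thus $\ll\sum_{i\geq0}Y_i^{-1/2}\ll R^{-1/2}$.
\end{proof}

Taking $R=1$, and estimating $S(\alpha)$ trivially on $\M(1)$, we deduce that
\begin{equation}\label{L1}
\int_\T|S(\alpha)|\dd\alpha\ll P^{n-d}\qquad(P\geq2H).
\end{equation}

\section{The major arc asymptotic}\label{s:major}

Since $R$ may be kept fixed while $P\to\infty$, the major arcs require no error terms. Put
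$$
E_q(a):=q^{-n}\sum_{\vy\bmod q}e\bigl(aF(\vy)/q\bigr),\qquad
I(\gamma):=\int_{[-1,1]^n}e(\gamma F(\vx))\dd\vx.
$$
The singular series and singular integral are
$$
\mathfrak S:=\sum_{q=1}^\infty\sum_aE_q(a),\qquad\mathfrak I:=\int_\R I(\gamma)\dd\gamma,
$$
where, here and below, $a$ runs over the reduced residues modulo $q$.

\begin{lemma}\label{lem:major}
Both $\mathfrak S$ and $\mathfrak I$ converge absolutely, and $P^{d-n}N(P)\to\mathfrak S\mathfrak I$ as $P\to\infty$.
\end{lemma}

\begin{proof}
Fix $a$, $q$ and $\gamma$. Sorting $\vx$ into residue classes modulo $q$ produces Riemann sums, so that as $P\to\infty$ we have
\begin{align*}
P^{-n}S\Bigl(\frac aq+\frac\gamma{P^d}\Bigr)
&=\sum_{\vy\bmod q}e\bigl(aF(\vy)/q\bigr)\,P^{-n}\sum_{\substack{|\vx|\leq P\\ \vx\equiv\vy\bmod q}}e\bigl(\gamma F(\vx/P)\bigr)\\
&\longrightarrow E_q(a)I(\gamma).
\end{align*}
Now fix $R\geq1$. The finitely many arcs making up $\M(R)$ are disjoint for large $P$, and bounded convergence gives
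\begin{equation}\label{limit}
\lim_{P\to\infty}P^{d-n}\int_{\M(R)}S(\alpha)\dd\alpha
=\sum_{q\leq Q}\sum_aE_q(a)\int_{|\gamma|\leq2Q/q^*}I(\gamma)\dd\gamma.
\end{equation}
The same formula holds with $|S|$, $|E_q|$ and $|I|$ in place of $S$, $E_q$ and $I$. By \eqref{L1}, its left side is then bounded independently of $R$. Letting $R\to\infty$, we obtain by monotone convergence
$$
\Bigl(\sum_{q=1}^\infty\sum_a|E_q(a)|\Bigr)\int_\R|I(\gamma)|\dd\gamma<\infty.
$$
Neither factor is zero, since $E_1(1)=1$ and $I$ is continuous with $I(0)=2^n$. Hence both are finite.

Call the right side of \eqref{limit} $C(R)$. Absolute convergence shows that $C(R)\to\mathfrak S\mathfrak I$ as $R\to\infty$, while Lemma \ref{lem:minor} shows that
$$
\limsup_{P\to\infty}\bigl|P^{d-n}N(P)-C(R)\bigr|\ll R^{-1/2}.
$$
The lemma follows on letting $R\to\infty$.
\end{proof}

The positivity of the constant is classical (see \cite{birch,dav}), and we recall the argument.

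\begin{lemma}\label{lem:positive}
If \eqref{system} is soluble over $\R$ and over every $\Q_p$, then $\mathfrak S>0$ and $\mathfrak I>0$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\sum_aE_q(a)$ is multiplicative in $q$. Thus $\mathfrak S$ is the absolutely convergent product of the factors
$$
\sum_{j=0}^\infty\sum_aE_{p^j}(a)=\lim_{t\to\infty}p^{-t(n-1)}\#\{\vx\bmod p^t:F(\vx)\equiv0\bmod p^t\},
$$
and it is enough to show that each of these is positive. After scaling and relabelling the variables, there is $\vy\in\Z_p^n$ with $F(\vy)=0$ and $\partial_1F(\vy)\neq0$. By Hensel's lemma there is an integer $c\geq1$ such that any $x_2,\dots,x_n\in\Z_p$ with $x_i\equiv y_i\bmod p^c$ extend to a zero of $F$ in $\Z_p^n$. The factor at $p$ is therefore at least $p^{-c(n-1)}$.

For $\eta>0$, the formula for the Fourier transform of the Fej\'er kernel gives
$$
\int_\R I(\gamma)\Bigl(\frac{\sin\pi\eta\gamma}{\pi\eta\gamma}\Bigr)^2\dd\gamma
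=\frac1\eta\int_{[-1,1]^n}\max\Bigl\{0,1-\frac{|F(\vx)|}\eta\Bigr\}\dd\vx.
$$
As $\eta\to0$ the left side tends to $\mathfrak I$, by dominated convergence. By homogeneity, \eqref{system} has a solution in $(-1,1)^n$, and near this point $F$ may be taken as one of a system of local coordinates. Hence $|F|\leq\eta/2$ on a subset of the cube of volume $\gg\eta$, for all small $\eta$. The right side is therefore $\gg1$, and so $\mathfrak I>0$.
\end{proof}

Lemmas \ref{lem:major} and \ref{lem:positive} give the assertions of Theorem \ref{thm:main} about $N(P)$. In particular $N(P)\gg P^{n-d}$ for large $P$ when \eqref{system} is soluble over $\R$ and every $\Q_p$. By Lemma \ref{lem:count}, only $O(P^\sigma)$ of the zeros counted have $\nabla F(\vx)=\0$, and $\sigma<n-d$ by \eqref{numerology}. Hence \eqref{system} has an integral solution. This completes the proof of Theorem \ref{thm:main}, and with it that of Theorem \ref{thm:bp}.

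\begin{thebibliography}{99}

\bibitem{birch} B.~J. Birch, Forms in many variables. \emph{Proc. Roy. Soc. London Ser. A} \textbf{265} (1962), 245--263.

\bibitem{quartic} T.~D. Browning and D.~R. Heath-Brown, Rational points on quartic hypersurfaces. \emph{J. reine angew. Math.} \textbf{629} (2009), 37--88.

\bibitem{degrees} T.~D. Browning and D.~R. Heath-Brown, Forms in many variables and differing degrees. \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 357--394.

\bibitem{bp} T.~D. Browning and S.~M. Prendiville, Improvements in Birch's theorem on forms in many variables. \emph{J. reine angew. Math.} \textbf{731} (2017), 203--234. arXiv:1402.4489.

\bibitem{dav} H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}. 2nd ed., Cambridge University Press, 2005.

\bibitem{deligne} P. Deligne, La conjecture de Weil, I. \emph{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307.

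\bibitem{dw1} Y. Diao and L. Wurzinger, Improved bounds in Birch's theorem for forms in many variables. Preprint, 2026. arXiv:2609.00757.

\bibitem{dw2} Y. Diao and L. Wurzinger, Forms and polynomial covers in many variables. Preprint, 2026. arXiv:2611.33114.

\bibitem{fulton} W. Fulton, \emph{Intersection theory}. 2nd ed., Springer, 1998.

\bibitem{harris} J. Harris, \emph{Algebraic geometry: a first course}. Springer, 1992.

\bibitem{hartshorne} R. Hartshorne, \emph{Algebraic geometry}. Springer, 1977.

\bibitem{hb10} D.~R. Heath-Brown, Cubic forms in ten variables. \emph{Proc. London Math. Soc.} \textbf{47} (1983), 225--257.

\bibitem{hooley} C. Hooley, On nonary cubic forms. \emph{J. reine angew. Math.} \textbf{386} (1988), 32--98.

\bibitem{mv} O. Marmon and P. Vishe, On the Hasse principle for quartic hypersurfaces. \emph{Duke Math. J.} \textbf{168} (2019), 2727--2799.

\end{thebibliography}

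\end{document}
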